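\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ma}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\XXL}{\mathcal{X}_{L^2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\sig}{\|\sigma\|_{L^\infty}^2}

\begin{document}

\title[A short construction of invariant measures for 1D compressible flows]{A short construction of invariant measures for the stochastic one-dimensional compressible Navier-Stokes equations}
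\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R60, 37L40, 35Q35, 60H15}
\keywords{Compressible Navier-Stokes equations, random forcing, invariant measure, effective velocity}

\begin{abstract}
We give a short proof of a theorem of Coti Zelati, Glatt-Holtz and Trivisa: the randomly forced isothermal Navier-Stokes system on an interval has an invariant measure whose mean dissipation is bounded by the intensity of the noise. The proof uses one energy balance, read off along particle paths, and one $L^2$ estimate for the difference of two solutions. Invariance and the dissipation bound then follow together from a lower semicontinuity argument.
\end{abstract}

\maketitle

\section{Introduction}

We study statistical equilibria of an isothermal viscous gas that fills the interval $(0,1)$ and is stirred by a random force. Its density $\rho$ and velocity $u$ obey
\begin{align}
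&\rho_t+(\rho u)_x=0,\label{eq:mass}\\
&\dd(\rho u)+(\rho u^2+A^2\rho)_x\,\dd t=u_{xx}\,\dd t+\rho\sigma\,\dd W,\label{eq:mom}
\end{align}
together with the conditions
\begin{equation}\label{eq:bc}
u(t,0)=u(t,1)=0,\qquad (\rho,u)(0)=(\rho_0,u_0).
\end{equation}
Here $A>0$ is the speed of sound, and the noise $\sigma\,\dd W$ is white in time and satisfies \eqref{eq:noise} below. The initial state is taken from
\[
\XX=\Big\{(\rho,u)\in H^1(0,1)\times H^1_0(0,1):\ \rho>0\text{ on }[0,1],\ \int_0^1\rho\,\dd x=1\Big\},
\]
and $\XXL$ stands for this set with the distance of $L^2\times L^2$. Our purpose is to give a simpler proof of the following result of Coti Zelati, Glatt-Holtz and Trivisa \cite{CGT}, under the same hypotheses and with the same constant.

\begin{theorem}\label{thm:main}
Let $A>0$ and assume \eqref{eq:noise}. There is a Borel probability measure $\mu_A$ on $\XXL$ which is invariant under the Markov semigroup $\{\Ma_t\}_{t\ge0}$ of \eqref{eq:mass}--\eqref{eq:bc} and satisfies
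\begin{equation}\label{eq:main}
\int_{\XX}\Big[A^2\|(\log\rho)_x\|_{L^2}^2+\|u_x\|_{L^2}^2\Big]\,\dd\mu_A(\rho,u)\le\sig .
\end{equation}
\end{theorem}

Few results of this kind are known for compressible fluids. An invariant measure for a discretized one-dimensional gas was found in \cite{BY}, and stationary solutions in three dimensions were constructed in \cite{BFHM}. The measures of Theorem \ref{thm:main} were studied at low Mach number in \cite{CCY}. Recently, Donatelli, Pescatore and Spirito \cite{DPS} proved a counterpart of the theorem for capillary fluids, whose semigroup they show to be Feller. Without capillarity the Feller property on $\XXL$ is not known. General existence criteria for non-Feller semigroups can be found in \cite{MS,Attali,KTW}.

The argument of \cite{CGT} is the closest to ours, and we owe three things to it: the energy functional, the averaging of the solution issued from $(1,0)$, and the observation that continuous dependence is needed only for data of bounded energy. In \cite{CGT} this plan is carried out through pathwise energy and $H^1$ estimates, a relative entropy inequality, a class of discontinuous observables preserved by $\Ma_t$, and the Tietze extension theorem. Exponential moment bounds are also derived there. None of these is needed to construct the measure. We use the following three steps instead.

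\medskip
\noindent$\bullet$ \emph{The energy balance is It\^o's formula for two squared norms.}
Along particle paths, the effective velocity $v=u+\rho_x/\rho^2$ obeys the same equation as $u$ with the viscous term deleted. The balance follows in three lines, and $\rho_{xx}$ never appears. The cancellation itself is classical. It goes back to Kanel' \cite{Kanel} and underlies the Bresch-Desjardins entropy \cite{BD,MV,Haspot}.

\medskip
\noindent$\bullet$ \emph{Continuous dependence is needed only in probability.}
A plain $L^2$ estimate, in the tradition of Serrin \cite{Serrin}, compares a perturbed solution with a fixed one. Of the perturbed solution it requires only a bound on the density. The stopping time that localizes the energy balance already provides this bound with high probability. Stopping times are a familiar tool in proofs of the Feller property; see for instance \cite{GKVZ}.

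\medskip
\noindent$\bullet$ \emph{Semicontinuity replaces the Feller property.}
Let $\Di$ be the integrand in \eqref{eq:main}. If $\phi$ is bounded and continuous, then $\Ma_t\phi+\eps\Di$ is lower semicontinuous on all of $\XXL$ for every $\eps>0$. One application of the portmanteau theorem then gives both invariance and \eqref{eq:main}. This step is a version of the principle of Maslowski and Seidler \cite{MS} that weak continuity on balls suffices for the Krylov-Bogoliubov method. We prove it directly.

\begin{remark}[Existence of the semigroup]
Theorem \ref{thm:main} presupposes that global strong solutions exist, a fact that \cite{CGT} draws from the earlier literature. From the same starting point, Sections \ref{sec:sol} and \ref{sec:inv} are a complete proof. To keep the article self-contained, we also construct the solutions in Appendix \ref{app}. Pathwise a priori bounds occur only there, and no result of \cite{CGT} is used anywhere.
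\end{remark}

\subsection*{Outline of the article}
The energy balance is derived in Section \ref{sub:energy} and the difference estimate in Section \ref{sub:stab}. Section \ref{sec:inv} deduces Theorem \ref{thm:main} from them.

\subsection*{Notation and conventions}
We write $\|\cdot\|$ for the norm of $L^2(0,1)$ or of $L^2\times L^2$, and $\|\cdot\|_\infty$ for the supremum norm. Integrals in $x$ or $y$ without limits are over $(0,1)$. We often use that $\|g\|_\infty\le\|g_x\|$ if $g\in H^1$ vanishes somewhere. In particular, $\|g_x\|_\infty\le\|g_{xx}\|$ for $g\in H^2\cap H^1_0$. The bounded continuous functions on $\XXL$ form the space $C_b(\XXL)$.

\section{Existence, uniqueness and stability of solutions}\label{sec:sol}

Let $W^1,W^2,\dots$ be independent standard Brownian motions on a stochastic basis satisfying the usual conditions. The noise is $\sigma\,\dd W=\sum_k\sigma_k(x)\,\dd W^k$, where
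\begin{equation}\label{eq:noise}
\sigma_k\in H^2\cap H^1_0,\qquad \sum_k\|(\sigma_k)_{xx}\|^2<\infty,\qquad\text{and we set}\quad \sig=\sup_{x}\sum_k\sigma_k(x)^2<\infty .
\end{equation}
By Doob's inequality, the series $\xi=\sum_k\sigma_kW^k$ converges in $L^2(\Omega;C([0,T];H^2\cap H^1_0))$ for every $T$. The density is absolutely continuous in time, so the product rule turns \eqref{eq:mass}--\eqref{eq:mom} into the equivalent pathwise system
\begin{equation}\label{eq:path}
\rho_t+(\rho u)_x=0,\qquad (u-\xi)_t+uu_x=f,\qquad\text{where}\quad f:=\frac{u_{xx}-A^2\rho_x}{\rho}.
\end{equation}

\begin{definition}
Given a path $\xi$, a \emph{strong solution} on $[0,T]$ is a continuous pair $Z=(\rho,u)$ on $[0,T]\times[0,1]$, with $Z(0)\in\XX$ and $\rho>0$, that solves \eqref{eq:path} in distributions and satisfies
\[
\rho\in L^\infty(0,T;H^1),\qquad u\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2).
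\]
\end{definition}

This is the class considered in \cite{CGT}. Joint continuity is no extra restriction, because $\rho$ and $\rho u$ are bounded in $H^1$ and the integrated equations make them continuous in time with values in $L^2$. For a strong solution, $\rho$ and $u-\xi$ belong to $H^1((0,T)\times(0,1))$, and $Z(t)\in\XX$ for every $t$. The semigroup in Theorem \ref{thm:main} is defined by the next statement, which is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:exist}
For each $z\in\XX$ there is an adapted process $Z(t;z)$, starting at $z$, whose paths are almost surely strong solutions on every $[0,T]$. The formula $\Ma_t\phi(z)=\E\,\phi(Z(t;z))$ defines a Markov semigroup on the bounded Borel functions on $\XXL$.
\end{theorem}

\subsection{Energy estimates}\label{sub:energy}
For $(\rho,u)\in\XX$, let $v=u+\rho_x/\rho^2$ and define the energy and the dissipation by
\[
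\En(\rho,u)=\int\Big[\frac12\rho\,(u^2+v^2)+2A^2\rho\log\rho\Big]\dd x,\qquad
\Di(\rho,u)=\|u_x\|^2+A^2\|(\log\rho)_x\|^2 .
\]
Thus $\En$ is twice the modified energy of \cite{CGT}. We also put
\[
N(\rho)=\|\rho\|_\infty+\|1/\rho\|_\infty+\|\rho_x\|,\qquad K_R=\{z\in\XX:\Di(z)\le R\}.
\]

\begin{lemma}\label{lem:level}
The energy is nonnegative, and for every $R>0$:
\begin{enumerate}
\item[(i)] $N(\rho)$ is bounded on $\{\En\le R\}$;
\item[(ii)] $K_R$ is compact in $\XXL$, and $\En$ is bounded on $K_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\int\rho\log\rho\,\dd x\ge0$. Hence $\En\ge0$ and $\int\rho(v\pm u)^2\dd x\le4\En$. Since $\rho$ has mean one, $\log\rho$ vanishes somewhere, and therefore
\[
\|\log\rho\|_\infty\le\int\frac{|\rho_x|}{\rho}\,\dd x=\int\rho|v-u|\,\dd x\le2\En^{1/2},\qquad
\|\rho_x\|^2=\int\rho^4(v-u)^2\dd x\le4\|\rho\|_\infty^3\En .
\]
This proves (i). On $K_R$ we have $\|\log\rho\|_\infty\le\|(\log\rho)_x\|\le\sqrt R/A$, so $(\log\rho,u)$ is bounded in $H^1\times H^1_0$ and $\En$ is bounded. Every sequence in $K_R$ thus has a subsequence along which $(\log\rho,u)$ converges uniformly and weakly in $H^1$. The limiting density is positive and has mean one, and the limit lies in $K_R$ by weak lower semicontinuity of norms.
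\end{proof}

The only probabilistic estimates that we need are the following.

\begin{proposition}\label{prop:energy}
For all $z\in\XX$, $t\ge0$ and $S>0$,
\begin{gather}
\E\int_0^t\Di(Z(s;z))\,\dd s\le\En(z)+\sig t,\label{eq:diss}\\
\Prb\Big[\sup_{s\le t}\En(Z(s;z))\ge S\Big]\le\frac{\En(z)+\sig t}{S}.\label{eq:max}
\end{gather}
\end{proposition}

The proof occupies the next two subsections. The first of them is deterministic.

\subsubsection{Particle paths}
Consider a strong solution on $[0,T]$ and its mass function $m(t,x)=\int_0^x\rho(t,x')\,\dd x'$. The derivatives $m_x=\rho>0$ and $m_t=-\rho u$ are continuous, so $(t,x)\mapsto(t,m(t,x))$ is a $C^1$ diffeomorphism of $[0,T]\times[0,1]$. Denote its inverse by $(t,y)\mapsto(t,X(t,y))$, and write $g\circ X$ for $g(t,X(t,y))$. Then $X_t=u\circ X$ and $X_y=(1/\rho)\circ X$. Consequently
\begin{equation}\label{eq:chain}
(g\circ X)_t=(g_t+ug_x)\circ X,\qquad (g\circ X)_y=\frac{g_x}{\rho}\circ X,\qquad\int g\circ X\,\dd y=\int\rho g\,\dd x,
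\end{equation}
whenever $g$ and the derivatives of $g$ that appear in the formula are square integrable.

Set $U=u\circ X$, $V=v\circ X$ and $\ell=(\log\rho)\circ X$. By \eqref{eq:chain} and the continuity equation,
\[
\ell_t=-u_x\circ X,\qquad \ell_y=V-U .
\]
Mixed distributional derivatives commute, so $(V-U)_t=-(u_x\circ X)_y=-(u_{xx}/\rho)\circ X$. Applying \eqref{eq:chain} to $u-\xi$, and then adding the last identity, we obtain
\begin{equation}\label{eq:UV}
(U-\xi\circ X)_t=(f-u\xi_x)\circ X,\qquad (V-\xi\circ X)_t=\Big(-A^2\frac{\rho_x}{\rho}-u\xi_x\Big)\circ X .
\end{equation}
The right-hand sides lie in $L^2(0,T;L^2)$, while $U$ and $V=U+\ell_y$ are continuous in time as distributions in $y$. Hence \eqref{eq:UV} holds in integrated form in $L^2(0,1)$ at every time, and $U,V\in C([0,T];L^2)$. Finally,
\begin{equation}\label{eq:EUV}
\En(Z)=\frac12\|U\|^2+\frac12\|V\|^2+2A^2\int\ell\,\dd y,\qquad
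\frac{\dd}{\dd t}\int\ell\,\dd y=-\int\rho u_x\,\dd x=\int u\rho_x\,\dd x .
\end{equation}

\subsubsection{The energy balance}
Now take $Z=Z(\cdot\,;z)$. The process $X$ is adapted and $C^1$ in time. Applying the product rule to $(\sigma_k\circ X)W^k$ and summing over $k$, as \eqref{eq:noise} allows, gives
\[
\dd(\xi\circ X)=(u\xi_x)\circ X\,\dd t+(\sigma\circ X)\,\dd W .
\]
So \eqref{eq:UV} becomes
\[
\dd U=\frac{u_{xx}-A^2\rho_x}{\rho}\circ X\,\dd t+(\sigma\circ X)\,\dd W,\qquad
\dd V=-\frac{A^2\rho_x}{\rho}\circ X\,\dd t+(\sigma\circ X)\,\dd W .
\]
We apply It\^o's formula for the squared norm of the Hilbert space $L^2(0,1)$ \cite[Chapter 4]{DPZ}, and return to the variable $x$ by \eqref{eq:chain}. With $q=\sum_k\int\rho\sigma_k^2\,\dd x\le\sig$, we find
\begin{align*}
\dd\,\tfrac12\|U\|^2&=\Big(-\|u_x\|^2-A^2\!\int u\rho_x\,\dd x+\frac q2\Big)\dd t+\sum_k\Big(\int\rho u\sigma_k\,\dd x\Big)\dd W^k,\\
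\dd\,\tfrac12\|V\|^2&=\Big(-A^2\|(\log\rho)_x\|^2-A^2\!\int u\rho_x\,\dd x+\frac q2\Big)\dd t+\sum_k\Big(\int\rho v\sigma_k\,\dd x\Big)\dd W^k .
\end{align*}
By \eqref{eq:EUV} the terms $\int u\rho_x\,\dd x$ cancel from the energy, which leaves
\[
\dd\En(Z)+\Di(Z)\,\dd t=q\,\dd t+\dd M
\]
for a continuous local martingale $M$ with $M(0)=0$. The process $\En(Z)$ is continuous. Stopping $M$ at $\tau=\inf\{s\ge0:\En(Z(s))\ge S\}$ yields a martingale, because $\sum_k(\int\rho(u+v)\sigma_k\,\dd x)^2\le4\sig\En(Z)$. Therefore
\[
\E\,\En(Z(t\wedge\tau))+\E\int_0^{t\wedge\tau}\Di(Z(s))\,\dd s\le\En(z)+\sig t .
\]
Both terms on the left are nonnegative. The first is at least $S\,\Prb[\tau\le t]$, which gives \eqref{eq:max}. Letting $S\to\infty$ in the second gives \eqref{eq:diss}. Proposition \ref{prop:energy} is proved. \qed

\subsection{Uniqueness and continuous dependence}\label{sub:stab}
In the next estimate, second derivatives are taken of the reference solution only.

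\begin{proposition}\label{prop:stab}
Let $Z=(\rho,u)$ and $\bar Z=(\bar\rho,\bar u)$ be strong solutions on $[0,t]$ for the same path $\xi$, and let $\bar f=(\bar u_{xx}-A^2\bar\rho_x)/\bar\rho$. If $N(\rho(s))\le L$ for $s\le t$, then
\begin{equation}\label{eq:stab}
\|Z(t)-\bar Z(t)\|^2\le L^2\,\|Z(0)-\bar Z(0)\|^2\exp\int_0^t\Big[2\|\bar u_x\|_\infty+\big(A^2+L+\|\bar f\|\big)^2\Big]\dd s .
\end{equation}
The integral is finite. In particular, strong solutions are unique.
\end{proposition}

\begin{proof}
The noise drops out of the equations for $\theta=\rho-\bar\rho$ and $w=u-\bar u$. Indeed, $\rho(f-\bar f)=w_{xx}-A^2\theta_x-\theta\bar f$, so
\[
\theta_t+(\theta\bar u)_x=-(\rho w)_x,\qquad
\rho(w_t+uw_x)-w_{xx}=-A^2\theta_x-\theta\bar f-\rho w\bar u_x .
\]
Multiply by $\theta$ and $w$ respectively, integrate, and use \eqref{eq:mass}. For $Q=\int(\theta^2+\rho w^2)\,\dd x$ this yields
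\[
\frac12Q'+\|w_x\|^2=-\int\bar u_x\Big(\frac12\theta^2+\rho w^2\Big)\dd x+\int\theta\,\big[A^2w_x-\bar fw-(\rho w)_x\big]\dd x .
\]
Since $\|w\|_\infty\le\|w_x\|$, the last integral is at most $B\|\theta\|\|w_x\|\le\|w_x\|^2+\frac14B^2Q$, where $B=A^2+L+\|\bar f\|$. Thus $Q'\le(2\|\bar u_x\|_\infty+B^2)Q$. Gronwall's lemma and the bounds $L^{-1}\|Z-\bar Z\|^2\le Q\le L\|Z-\bar Z\|^2$ give \eqref{eq:stab}. The integral is finite because $\|\bar u_x\|_\infty\le\|\bar u_{xx}\|$ and $\bar f\in L^2(0,t;L^2)$.
\end{proof}

\section{Invariant measures}\label{sec:inv}

We now prove Theorem \ref{thm:main}. Three textbook facts will be used. They hold on any metric space, complete or not \cite[Theorems 1.2, 2.1 and 5.1]{Bill}.
\begin{enumerate}
\item[(a)] A Borel probability measure is determined by the integrals of bounded continuous functions.
\item[(b)] If $\mu_j\to\mu$ weakly, and $\psi$ is lower semicontinuous and bounded below, then $\int\psi\,\dd\mu\le\liminf_j\int\psi\,\dd\mu_j$. (Apply the portmanteau theorem to the open sets $\{\psi>c\}$ and integrate in $c$.)
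\item[(c)] A tight sequence of probability measures has a subsequence converging weakly to a probability measure.
\end{enumerate}

\subsection{Semicontinuity of the Markov semigroup}

\begin{lemma}\label{lem:lsc}
Let $\phi\in C_b(\XXL)$, $t\ge0$ and $\eps>0$. Then $\Ma_t\phi+\eps\Di$ is lower semicontinuous on $\XXL$.
\end{lemma}

\begin{proof}
We first show that $\Ma_t\phi$ is continuous on each $K_R$. Let $z_n\to z$ in $K_R$. The number $a=\sup_n\En(z_n)+\sig t$ is finite by Lemma \ref{lem:level}(ii). For $S>0$, the event
\[
\Omega_n=\Big\{\sup_{s\le t}\En(Z(s;z_n))<S\Big\}
\]
has probability at least $1-a/S$ by \eqref{eq:max}. On $\Omega_n$, Lemma \ref{lem:level}(i) and Proposition \ref{prop:stab} with $\bar Z=Z(\cdot\,;z)$ give
\[
\|Z(t;z_n)-Z(t;z)\|\le C_S\|z_n-z\|,
\]
where the random number $C_S$ is almost surely finite and does not depend on $n$. Hence $\mathbf 1_{\Omega_n}|\phi(Z(t;z_n))-\phi(Z(t;z))|\to0$ almost surely, and dominated convergence yields
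\[
\limsup_{n\to\infty}|\Ma_t\phi(z_n)-\Ma_t\phi(z)|\le\frac{2a\|\phi\|_\infty}{S}.
\]
Letting $S\to\infty$ proves the claim.

Now let $c$ be a real number. The set $\{\Ma_t\phi+\eps\Di\le c\}$ is contained in $K_R$ for any $R>(|c|+\|\phi\|_\infty)/\eps$. On $K_R$ the function $\Ma_t\phi$ is continuous, and $\Di$ is lower semicontinuous because its sublevel sets are compact. So this set is closed in the compact set $K_R$, and hence closed in $\XXL$.
\end{proof}

\subsection{Time averages and their limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_*=(1,0)$. For $T>0$, define a Borel probability measure on $\XXL$ by
\[
\mu_T(B)=\frac1T\int_0^T\Prb[Z(s;z_*)\in B]\,\dd s .
\]
Since $\En(z_*)=0$, estimate \eqref{eq:diss} says that
\begin{equation}\label{eq:avg}
\int_\XX\Di\,\dd\mu_T\le\sig .
\end{equation}
Thus $\mu_T(\XX\setminus K_R)\le\sig/R$, and the family $\{\mu_T\}$ is tight by Lemma \ref{lem:level}(ii). By (c), there are $T_j\to\infty$ and a probability measure $\mu_A$ on $\XXL$ such that $\mu_{T_j}\to\mu_A$ weakly.

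Fix $\phi\in C_b(\XXL)$, $t\ge0$ and $\eps>0$. The semigroup property gives
\[
\Big|\int_\XX(\Ma_t\phi-\phi)\,\dd\mu_T\Big|=\frac1T\Big|\int_T^{T+t}\Ma_s\phi(z_*)\,\dd s-\int_0^t\Ma_s\phi(z_*)\,\dd s\Big|\le\frac{2t\|\phi\|_\infty}{T}.
\]
Combining this with Lemma \ref{lem:lsc}, (b) and \eqref{eq:avg}, we obtain
\[
\int_\XX(\Ma_t\phi+\eps\Di)\,\dd\mu_A\le\liminf_{j\to\infty}\int_\XX(\Ma_t\phi+\eps\Di)\,\dd\mu_{T_j}\le\int_\XX\phi\,\dd\mu_A+\eps\sig .
\]
The choice $\phi=0$ is \eqref{eq:main}. For general $\phi$, letting $\eps\to0$ gives $\int\Ma_t\phi\,\dd\mu_A\le\int\phi\,\dd\mu_A$, and the same inequality for $-\phi$ turns this into an equality. By (a), $\mu_A$ is invariant.
\end{proof}

\appendix

\section{Construction of strong solutions}\label{app}

We prove Theorem \ref{thm:exist} by the standard fixed point and continuation scheme. Subtracting the noise from the velocity is the device used in \cite{FMN,CGT}. Only the deterministic parts of Section \ref{sec:sol} are needed, namely Lemma \ref{lem:level}, the identities \eqref{eq:UV}--\eqref{eq:EUV}, and Proposition \ref{prop:stab}.

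Fix $z=(\rho_0,u_0)\in K_R$ and a continuous path $\xi$ in $H^2\cap H^1_0$ with $\xi(0)=0$. Freezing $\xi$ after any given time, we may assume that $\sup_t\|\xi_{xx}\|\le\Lambda$. Write $\tu=u-\xi$. System \eqref{eq:path} is the case $b=u$ of the linear problem
\begin{equation}\label{eq:lin}
\rho_t+(\rho b)_x=0,\qquad \tu_t-\frac{\tu_{xx}}{\rho}=G:=\frac{\xi_{xx}-A^2\rho_x}{\rho}-bb_x,\qquad(\rho,\tu)(0)=z,
\end{equation}
with $\tu=0$ at $x=0,1$. For functions on $[0,T]\times[0,1]$, set
\[
[b]_T=\sup_{t\le T}\|b_x\|+\|b_{xx}\|_{L^2(0,T;L^2)}+\|(b-\xi)_t\|_{L^2(0,T;L^2)} .
\]
A family that is bounded in $L^\infty(0,T;H^1)$, with time derivatives bounded in $L^2(0,T;L^2)$, is precompact for uniform convergence. This follows from the Arzel\`a-Ascoli theorem and the inequality $\|g\|_\infty^2\le c\|g\|\|g\|_{H^1}$.

\subsection{Local existence}
Here $C$ depends only on $A$, $R$ and $\Lambda$. Let $L\ge2\Lambda$ and $T=(1+L^2)^{-2}$. Let $\mathcal B$ be the set of continuous $b$ that vanish at $x=0,1$ and satisfy $[b]_T\le L$. It contains $\xi$, and it is convex and compact in the uniform norm.

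For $b\in\mathcal B$ we have $\int_0^T\|b_x\|_\infty\dd t\le\int_0^T\|b_{xx}\|\dd t\le1$. The flow $\Phi_t$ of $b$ therefore satisfies $\e^{-1}\le\Phi_t'\le\e$, and the first equation in \eqref{eq:lin} is solved by
\[
\log\rho(t,\Phi_t(x))=\log\rho_0(x)-\int_0^tb_x(s,\Phi_s(x))\,\dd s .
\]
This formula and its $x$-derivative give $\|\log\rho\|_\infty\le\|\log\rho_0\|_\infty+1$ and $\|(\log\rho)_x\|\le\e^{1/2}\|(\log\rho_0)_x\|+\e$. Hence $N(\rho)\le C$. The solution is unique in $L^\infty(0,T;H^1)$, since a difference $\theta$ of two solutions satisfies $\frac{\dd}{\dd t}\|\theta\|^2=-\int b_x\theta^2\dd x$.

Testing the second equation in \eqref{eq:lin} with $-\tu_{xx}$ gives
\begin{equation}\label{eq:H1}
\frac{\dd}{\dd t}\|\tu_x\|^2+\int\frac{\tu_{xx}^2}{\rho}\,\dd x\le\int\rho\,G^2\,\dd x .
\end{equation}
The same estimate holds for Galerkin approximations in the basis $\sin k\pi x$. It yields existence and uniqueness of $\tu$ in $H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$. As $\|G\|\le C(1+L^2)$, the choice of $T$ gives $\|G\|_{L^2(0,T;L^2)}\le C$. So $u=\tu+\xi$ satisfies $[u]_T\le C$, with $C$ independent of $L$. Taking $L\ge C$, we see that $b\mapsto u$ maps $\mathcal B$ into itself.

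This map is continuous. Indeed, let $b^n\to b$ in $\mathcal B$. Along a subsequence, the solutions $(\rho^n,\tu^n)$ converge uniformly, and all derivatives appearing in \eqref{eq:lin} converge weakly in $L^2(0,T;L^2)$. Each product in \eqref{eq:lin} has one uniformly convergent and one weakly convergent factor, so the limit is the unique solution corresponding to $b$. Hence the whole sequence converges. Schauder's fixed point theorem now gives a strong solution on $[0,T]$, where $T$ depends only on $A$, $R$ and $\Lambda$.

\subsection{Global existence}
Fix $T_*>0$, on which $C$ may now also depend, and consider a strong solution on $[0,T]$ with $T\le T_*$. Put $\tv=v-\xi$ and $\tilde\En=\En(\rho,\tu)$. Multiply the two equations \eqref{eq:UV} by $\tu\circ X$ and $\tv\circ X$, integrate, and use the second identity in \eqref{eq:EUV}. The result is
\[
\frac{\dd\tilde\En}{\dd t}+\Di(\rho,u)=\int\xi_x\big[u_x-2A^2\rho-\rho u(\tu+\tv)\big]\dd x\le\frac12\Di(\rho,u)+C(1+\tilde\En).
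\]
By Gronwall's lemma and Lemma \ref{lem:level}, $N(\rho)\le C$ and $\int_0^T\Di\,\dd t\le C$. In \eqref{eq:H1} with $b=u$, the right-hand side is then at most
\[
C(1+\|u_x\|^4)\le C(1+\Di)(1+\|\tu_x\|^2).
\]
A second use of Gronwall's lemma gives
\begin{equation}\label{eq:global}
\sup_{t\le T}N(\rho(t))+[u]_T\le C .
\end{equation}
In particular $\Di(Z(T))\le C$. We can therefore restart from $Z(T)$, with the path $\xi(T+\cdot)-\xi(T)$, for a time that is bounded below independently of $T$. Finitely many steps reach $T_*$.

\subsection{The Markov property}
Denote the solution at time $t$ by $F_t(z,\xi)$. By uniqueness it depends only on $z$ and on the restriction of $\xi$ to $[0,t]$. The bound \eqref{eq:global} is uniform for $z\in K_R$ and bounded $\xi$. So the compactness argument above, together with uniqueness, shows that $F_t$ is continuous from $K_R\times\{\xi\in C([0,t];H^2\cap H^1_0):\xi(0)=0\}$ into $\XXL$. Since $\XX=\bigcup_{R\in\mathbb N}K_R$, the map $F_t$ is Borel, and $Z(t;z)=F_t(z,\xi)$ is adapted. Uniqueness also gives
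\[
Z(s+t;z)=F_t\big(Z(s;z),\,\xi(s+\cdot)-\xi(s)\big).
\]
The shifted path has the law of $\xi$ and is independent of the past up to time $s$. Hence $Z$ is a Markov process and $\Ma_{s+t}=\Ma_s\Ma_t$. This proves Theorem \ref{thm:exist}. \qed

\end{document}
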